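# Long time dipolar echo in amorphous dielectrics: How symmetric two level systems lose coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The slow tail of the dielectric echo in glasses has been attributed to symmetric two level systems (TLS), whose energy is insensitive to spectral diffusion in first order. We retain the second order. It suppresses the echo by a factor whose logarithm grows with the pulse separation $t$ successively as $t$, $t^{2/3}$ and $t^{1/2}$. This is established by upper and lower bounds for telegraph neighbors with the full distribution of relaxation rates. For slow neighbors the factor is obtained exactly in terms of Airy functions. The known power law is replaced by one containing a new rate, proportional to $T^2/\omega_0$, which in the glass BK7 at 1 GHz is comparable to the TLS relaxation rate. Once the electric dipole interaction is included, the two pulse echo has no power law tail at all, whereas the three pulse echo keeps one.

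---

Tunneling two level systems (TLS) govern the low temperature properties of glasses [1] and limit the coherence of superconducting circuits [2]. In a bulk sample their lifetimes are probed most directly by dielectric echoes. Burin et al. [3] explained the slow decay of these echoes in borosilicate glass BK7 by a subset of TLS that are nearly symmetric and weakly coupled to phonons. Their result for the tail is

$$I\propto \frac{1}{G\,(5/2+k_{\rm res}t_{13})^{2}}. \tag{1}$$

Here $t_{13}=t_{12}+t_{23}$ is the sum of the pulse separations, with $t_{23}=0$ for two pulses, $k_{\rm res}$ is the relaxation rate of a typical symmetric resonant TLS, and $G$ is the spectral diffusion exponent.

As is customary in the theory of spectral diffusion [4–8], Eq. (1) treats the TLS energy to first order in the fluctuations of its asymmetry. The tail, however, comes from just those TLS for which the first order vanishes. Second order dephasing has been studied for qubits at optimal points, both for Gaussian noise [9,10] and for a few fluctuators [11]. The closest work is that of Schriefl et al. [12]. They found the second order free induction decay for the broad distribution of couplings produced by a $1/R^3$ interaction, but with the neighbors frozen, and left the case of switching neighbors open. An echo decays only because neighbors switch. Below we treat that case for all switching rates and determine when Eq. (1) holds and what replaces it.

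We use the model of Ref. [3]. Asymmetries $\Delta$ and tunneling amplitudes $\Delta_0$ have the density $P_0/\Delta_0$, and $E=(\Delta^2+\Delta_0^2)^{1/2}$. The relative strength $x$ of the TLS-phonon coupling has the distribution $F(x)\propto x^4e^{-5x^2/2}$. A TLS relaxes at the rate

$$k=x^2\frac{\Delta_0^2}{E^2}k_s(E),\qquad k_s(E)=A\Big(\frac{E}{k_B}\Big)^3\coth\frac{E}{2k_BT}+BT . \tag{2}$$

We put $k_{\rm res}=k_s(\hbar\omega_0)$, where $\omega_0$ is the pulse frequency, and $k_T=AT^3+BT$. The asymmetry of a resonant TLS fluctuates as

$$\Delta(t)=\Delta+\hbar\sum_j v_j\,[n_j(t)-n_j(0)]. \tag{3}$$

The $n_j=0,1$ are independent stationary telegraph processes with relaxation rates $k_j$ and means $p_j\le 1/2$. Their parameters form a Poisson set with the mean number (Appendix A)

$$w\,\frac{dv}{\pi v^2}\,d\mu,\qquad d\mu=\vartheta(k,p)\frac{dk\,dp}{k\,p(1-p)},\qquad w=xw_0,\quad w_0=\frac{\pi^2\chi k_BT}{3\hbar}. \tag{4}$$

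Here $\chi=P_0U_0$, $U_0$ is the mean absolute elastic interaction constant, and $\vartheta$ cuts off the rates above $k_T$.

Place $t=0$ in the middle of the pulse sequence. Let $s(t)=-1$ and $+1$ in the first and the last interval of length $t_{12}$, which we call the windows, and $s=0$ elsewhere. The tail, $G^2\gg1+k_{\rm res}t_{13}$, is formed by TLS with small $q=\Delta/\hbar\omega_0$. For them $E(t)/\hbar={\rm const}+\omega_0q(t)^2/2$, and the next term is smaller by a factor $q^2/4$. As in the derivation of Eq. (1), we set $q=0$ in the weight and in the relaxation rate, and extend the integral over $q$ to infinity. The echo amplitude, normalized to unity at zero delay, is then

$$I=\frac32\int_0^\infty dx\,F(x)\,e^{-x^2k_{\rm res}t_{13}}\,\frac{\Phi}{xG}, \tag{5}$$

$$\frac{\Phi}{xG}=\frac12\int_{-\infty}^{\infty}dq\,\Big\langle\exp\Big[\frac{i\omega_0}{2}\int s(t)\,q(t)^2\,dt\Big]\Big\rangle . \tag{6}$$

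Linearization in $q(t)-q$ turns the average into $e^{-x|q|G}$, which defines $G$. It gives $\Phi=1$ and hence Eq. (1). Equations (3)–(6) define our problem, and we do not expand further.

The integral over $q$ selects the histories in which $q(t)$ has the same mean in both windows. If $\mathcal V_\pm$ are its variances over time within the windows, then (Appendix A)

$$\Phi=\Big\langle\cos\frac{\omega_0t_{12}(\mathcal V_+-\mathcal V_-)}{2}\Big\rangle_{\text{equal means}} . \tag{7}$$

If the asymmetry does not move inside the windows, $\Phi=1$ however far it wanders between them. The three pulse echo with short $t_{12}$ is therefore protected, while the two pulse echo is not.

Our main result describes $\Phi$ at all times. Define

$$\lambda=\frac{w^2t_{12}}{\omega_0},\qquad K=k_Tt_{12},\qquad S=\min\big\{(\lambda K^2)^{1/3},\,(\lambda K)^{1/3},\,\lambda^{1/2}\big\}. \tag{8}$$

For all $\lambda,K>0$ and all $t_{23}\ge0$,

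$$0\le 1-\Phi\le C\lambda^{1/2}\min(1,K), \tag{9}$$

$$0\le\Phi\le Ce^{-cS}, \tag{10}$$

$$\frac1\lambda\int_\lambda^{2\lambda}\ln\frac1{\Phi(\lambda')}\,d\lambda'\le C(1+S). \tag{11}$$

The proofs are given in Appendices A–D. The letters $c$ and $C$ denote positive constants, which may change from line to line, and $a\asymp b$ means $c\le a/b\le C$. Equation (11) shows that the exponent in Eq. (10) is sharp up to a constant. It holds on average over an octave of $\lambda$ at fixed times, and we do not claim it pointwise. The average suffices because the couplings are continuously distributed.

In terms of the rate $\Gamma=w^2/\omega_0$, and for $\Gamma>k_T$, there are three regimes:

$$S=\begin{cases}(\Gamma k_T^2)^{1/3}\,t_{12}, & t_{12}<1/k_T,\\ (\Gamma k_T)^{1/3}\,t_{12}^{2/3}, & 1/k_T<t_{12}<\Gamma/k_T^2,\\ (\Gamma t_{12})^{1/2}, & t_{12}>\Gamma/k_T^2 .\end{cases} \tag{12}$$

For $\Gamma<k_T$ only the last regime has $S>1$.

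Gaussian $1/f$ noise would give an exponential decay at long times [9]. The slower law has a simple interpretation, familiar from trapping problems [13]. With probability $e^{-N}$ a TLS lacks its $N$ nearest active neighbors, which reduces its dephasing rate to about $\Gamma/N$. The optimum of $N+\Gamma t_{12}/N$ gives the square root. The longest lived TLS are thus those with an unusually empty neighborhood.

The first regime can be solved exactly. For $K\to0$ the asymmetry performs the Lorentzian diffusion of Klauder and Anderson [4], with $G=mt_{12}t_{13}$ and $m=2w_0\int d\mu\,p(1-p)k$. At fixed $r=t_{23}/t_{12}$ and $z=t_{12}(x^2m^2/2\omega_0)^{1/3}$ we find (Appendix E)

$$\Phi=\pi z^2(1+r)\int_0^\infty dy\,e^{-rzy}\,|U(y,z)|^2,\qquad U=\sum_{n\ge1}\frac{{\rm Ai}(ye^{i\pi/6}-a_n)}{a_n{\rm Ai}(-a_n)}\exp(-a_nze^{-i\pi/6}), \tag{13}$$

where $-a_n$ are the zeros of ${\rm Ai}'$, with $a_1=1.0188$. This expression has no adjustable parameters. For $r\to\infty$ it reduces to $\pi z\,|\sum_n a_n^{-1}\exp(-a_nze^{-i\pi/6})|^2$. For the two pulse echo at large $z$,

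$$\Phi\propto z^2e^{-\sqrt3a_1z},\qquad \sqrt3a_1z=1.40\,\Big(\frac{x^2m^2}{\omega_0}\Big)^{1/3}t_{12}. \tag{14}$$

When phonons dominate the relaxation, $m\propto T^4$, and this decay rate scales as $T^{8/3}\omega_0^{-1/3}$.

We now integrate over the couplings. Let $G_{2p}$ be the value of $G$ at $t_{23}=0$. It obeys $G_{2p}\asymp w_0t_{12}\min(1,K)$ (Appendix B). It has no logarithm at long times, as is known from first order telegraph theory [6,7]. Equations (5), (9) and (10) give (Appendix F)

$$I\asymp\frac{1}{G\,(1+k_{\rm res}t_{13}+\Lambda)^2},\qquad \Lambda=\frac{G_{2p}^2}{\omega_0t_{12}}\asymp\Gamma_0t_{12}\min(1,K^2),\qquad\Gamma_0=\frac{w_0^2}{\omega_0}. \tag{15}$$

This law replaces Eq. (1). The older result is recovered for $\Lambda\ll1+k_{\rm res}t_{13}$, with a relative error of at most $C[\Lambda/(1+k_{\rm res}t_{13})]^{1/2}$. In the opposite case it is too large by a factor of order $[\Lambda/(1+k_{\rm res}t_{13})]^2$.

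If $\Gamma_0\gg k_T\gtrsim k_{\rm res}$, the two pulse echo falls successively as $t_{12}^{-2}$, $t_{12}^{-8}$ and $t_{12}^{-3}$. The crossovers lie at $(\Gamma_0k_T^2)^{-1/3}$ and $1/k_T$. For any ratio of the rates, the amplitude of the $t_{12}^{-3}$ tail is of order $w_0^{-1}(k_{\rm res}+\Gamma_0)^{-2}$. Relaxation and second order dephasing both scale as $x^2$, so selecting weakly coupled TLS never makes the latter negligible.

Even this power law cannot last. A TLS that contributes to a dielectric echo has an electric dipole moment, so its interaction with its neighbors does not vanish at $x=0$. Let $w_e$ be the analog of $w_0$ for the dipole interaction. Suppose that the magnitudes of the moments are spread, with a positive density, over an interval bounded away from zero, and that relaxation is still given by Eq. (2). Then (Appendix F)

$$\ln\frac1{I_{2p}}\asymp\Big(\frac{w_e^2t_{12}}{\omega_0}\Big)^{1/2}\quad(t_{12}\to\infty),\qquad I_{3p}\asymp\frac{t_{23}^{-5/2}}{\ln (k_Tt_{23})}\quad(t_{23}\to\infty). \tag{16}$$

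In the second relation $t_{12}$ is fixed and small compared with $\omega_0/w_e^2$, and the constants depend on the fixed parameters. First order theory gives power laws for both echoes. In second order, an arbitrarily weak dipole interaction removes the decoherence free subset from the two pulse echo.

Let us estimate the effect for BK7. Reference [3] gives $\chi=4.4\cdot10^{-4}$, $A=4.66\cdot10^7\,{\rm s^{-1}K^{-3}}$ and $B=6.3\cdot10^4\,{\rm s^{-1}K^{-1}}$. Take $T=55$ mK and, for illustration, $\omega_0/2\pi=1$ GHz. Then $\Gamma_0=1.7\cdot10^4\,{\rm s^{-1}}$ and $k_{\rm res}=1.6\cdot10^4\,{\rm s^{-1}}$, so the two scales are comparable. At 100 MHz, $\Gamma_0$ exceeds $k_{\rm res}$ almost fifty times. The frequency dependence offers a direct test: lowering $\omega_0$ slows the relaxation but increases $\Gamma_0\propto T^2/\omega_0$.

The existing fit also hints at an additional decay of the two pulse echo. Let $W(t)$ be the Lorentzian half width of $[\Delta(t)-\Delta(0)]/\hbar$ at $x=1$. The three pulse echo with short $t_{12}$ measures it, since $G_{3p}\simeq t_{12}W(t_{23})$. The triangle inequality for the norm in Eq. (18) below requires $G_{2p}(t)\le tW(t)$. In Ref. [3] both $G_{2p}/t$ and $W$ were fitted by a common factor times $\ln(1+\eta kt)/\eta$, with $\eta=0.63$ and $9.45$, respectively. At $kt=1$ these fits violate the inequality by a factor of 3.1. The effect found here has the required sign. We have not refitted the data and do not claim that it accounts for the whole difference.

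To summarize, symmetric TLS dephase in second order with the exponent (8), which is sharp for all pulse separations. The integrated echo obeys Eq. (15), and the dipole interaction eventually turns the two pulse tail into a stretched exponential. The bounds (9)–(11) do not rely on the Gaussian form of $F(x)$, so they also apply to other coupling statistics, such as the log-normal distribution proposed recently [14]. Relaxation rates are best extracted from three pulse echoes with $\Lambda\ll1$.

## Appendix

### A. Averaging over the neighbors

A neighbor with energy $E$ and asymmetry $\Delta'$ at distance $R$ produces the shift $\hbar v=(\Delta'/E)u/R^3$. The constant $u$ is symmetrically distributed, with $\langle|u|\rangle=xU_0$. The density of neighbors is $P_0(E/\Delta')\,dE\,d\Delta_0/\Delta_0$, so the number with $|v|>v_0$ is $4\pi x\chi\,dE\,d\Delta_0/(3\hbar v_0\Delta_0)$. Substituting $d\Delta_0/\Delta_0=dk/2k$ and $dE=k_BT\,|dp|/[p(1-p)]$ gives Eq. (4).

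The cutoff $\vartheta$ is the probability, weighted by $|u|$, that the coupling $x'$ of the neighbor satisfies $x'^2k_s(E)>k$. We have $k_s\ge k_T$ for $1/4\le p\le3/10$, and $k_s\le Ck_T[1+\ln^3(1/p)]$ for all $p$. With Chebyshev's inequality this gives

$$\vartheta\ge c\quad\big(k\le k_T,\ \tfrac14\le p\le\tfrac3{10}\big),\qquad\vartheta\le\min\{1,\,Cp^{-1/4}k_T^2/k^2\}. \tag{17}$$

The constants in Eqs. (9)–(11) depend only on those in Eq. (17).

From now on time $\tau$ is measured in units of $t_{12}$ and the asymmetry in units of $\hbar w$, so $k_T$ becomes $K$. We write $(f,f')=\int ff'\,d\tau$ over the windows. A bar denotes the time average over a window, the last one unless specified. Three elementary facts will be used:

- A neighbor flips within a window with probability at most $2pk$.
- Its correlation function $p(1-p)e^{-k|\tau|}$ gives $\langle(f,n-p)^2\rangle\le2p(1-p)(f,f)/k$.
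- By Eq. (17), $\int d\mu\,(pk)^\alpha\le CK^\alpha$ for $\alpha=1/2$ and $1$.

Let $n^*$ be the mean of $\bar n$ given $n(0)$. Put $\varphi=n-n^*$ and $X=\sum_jv_j\varphi_j$. Since $\int d\mu\,\langle(\varphi,\varphi)^{1/2}\rangle<\infty$, this symmetric stable series converges in $L^2$ of the windows, and all formulas below follow from those for finite sets of neighbors. Poisson averaging, with $\int(1-\cos av)\,dv/\pi v^2=|a|$, gives

$$\langle e^{i(f,X)}\rangle=e^{-\|f\|},\qquad\|f\|=\int d\mu\,\langle|(f,\varphi)|\rangle . \tag{18}$$

Put $g=\|s\|$, so that $xG=wt_{12}g$. Also put $L=(s,X)$ and $Q=(s,X^2)/2$.

Fix the parameters of all neighbors and their states at $\tau=0$, and denote this information by $\mathcal G$. Two-state Markov processes are reversible. Given $\mathcal G$, the past and the future are therefore independent and have mirror image distributions. Equation (6) becomes

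$$\Phi=\frac{\lambda g}{2}\int dy\,\langle|\psi(y)|^2\rangle,\qquad\psi(y)=\Big\langle\exp\Big[\frac{i\lambda}{2}\,\overline{(y+X)^2}\Big]\Big\rangle_{\mathcal G}. \tag{19}$$

The replacement of $n(0)$ by $n^*$ only shifts $y$ at fixed $\mathcal G$. Clearly $\Phi\ge0$.

Insert the factor $e^{-(\epsilon\lambda y)^2/2}$ and use monotone convergence. With $\delta_\epsilon$ the normal density of width $\epsilon$,

$$\Phi=\pi g\lim_{\epsilon\to0}\langle\delta_\epsilon(L)\,e^{i\lambda Q}\rangle . \tag{20}$$

The variable $L$ has a Cauchy density with maximum $1/\pi g$, so $\Phi\le1$.

We shall often assign the neighbors at random to groups. The groups are independent, and a group containing a fraction $\eta$ contributes a process distributed as $\eta X$. If $H\ge0$ is independent of such a group, averaging over that group first gives

$$\pi g\,\langle\delta_\epsilon(L)H\rangle\le\langle H\rangle/\eta . \tag{21}$$

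Let $V_\pm$ be the variances of $X$ over time in the two windows. Then $Q=\tilde Q+LM$, where $\tilde Q=(V_+-V_-)/2$ and $M=(\bar X_++\bar X_-)/2$. Split $M=M_1+M_2$ between two equal groups. Given $M_i$, the density of $L$ is at most $2/\pi g$. Dropping $LM$ from Eq. (20) therefore costs at most

$$2\sum_i\int dl\,\delta_\epsilon(l)\,\langle\min(2,\lambda|lM_i|)\rangle,$$

which tends to zero with $\epsilon$. This proves Eq. (7).

For three equal groups, $\tilde Q(X)=\sum_{i<j}\tilde Q(X_i+X_j)-\sum_i\tilde Q(X_i)$. Each of the six terms is independent of one group and is distributed as $4\tilde Q/9$ or $\tilde Q/9$. Equation (21) then gives

$$1-\Phi\le18\,\langle\min(2,\lambda|\tilde Q|)\rangle . \tag{22}$$

### B. Upper bound on the echo

We first bound the norm (18) from below. Divide the last window into $N$ cells of length $h=1/N$. For a function $f$ with antiderivative $\mathcal F$, let $o_l=\min_a\int_{{\rm cell}\ l}|\mathcal F-a|\,d\tau$. We claim that

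$$\|f\|\ge\frac{c\kappa}{\sqrt{1+\kappa}}\sum_{l=1}^No_l,\qquad\kappa=\min(K,N). \tag{23}$$

Keep only the neighbors with $\kappa/2\le k\le\kappa$ and $1/4\le p\le3/10$. Their total weight is at least $c$. For one of them, let $\mathcal A$ be the set of cells containing exactly one flip. Fix the whole trajectory except the times $\tau_l$ of those flips. These times are independent, with densities at least $1/(eh)$ because $kh\le1$. Moreover,

$$(f,\varphi)={\rm const}+\sum_{l\in\mathcal A}\pm\mathcal F(\tau_l).$$

Subtract an independent copy with flip times $\tau_l'$, and apply the Khintchine and Cauchy–Schwarz inequalities. The conditional mean of $|(f,\varphi)|$ is at least

$$c\,|\mathcal A|^{-1/2}\sum_{l\in\mathcal A}\langle|\mathcal F(\tau_l)-\mathcal F(\tau_l')|\rangle\ge c\,|\mathcal A|^{-1/2}\sum_{l\in\mathcal A}\frac{o_l}{h}.$$

Both flip rates lie between $k/4$ and $k$. Hence a given cell belongs to $\mathcal A$ with probability at least $ckh$. Conditional on this, the mean of $|\mathcal A|$ is at most $1+k$, by the Markov property and reversibility. Jensen's inequality now gives Eq. (23).

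Taking $N=1$ and $f=s$ yields $g\ge c\min(1,K)$. For $t_{23}=0$ the facts listed in Appendix A also give

$$g\le\int d\mu\,\min\{4pk,\,2\sqrt{p/k}\}\le C\min(1,K).$$

This proves the estimate of $G_{2p}$ used in the text.

Let $e_l$ be one full period of a sine in cell $l$, vanishing at the ends of the cell and outside it, with $(e_l,e_l)=1$. Integration by parts gives $|(f,e_l)|\le Ch^{-3/2}o_l$. Therefore

$$\|f\|\ge\beta\sum_l|(f,e_l)|,\qquad\beta^2=c\,\frac{\min(K^2,K,N)}{N^3}. \tag{24}$$

Since $(s,e_l)=0$, the same lower bound holds for $\|\theta s+f\|$. If $\theta_0$ minimizes this norm, the triangle inequality also gives $\|\theta s+f\|\ge g|\theta-\theta_0|/2$. Averaging the two bounds, we obtain for any $\gamma>0$

$$\int d\theta\,e^{-\gamma\|\theta s+f\|}\le\frac8{\gamma g}\exp\Big[-\frac{\gamma\beta}2\sum_l|(f,e_l)|\Big]. \tag{25}$$

Next we linearize the quadratic phase by the symmetrization method of Weyl and Götze [15]. Write $X=Y+Y'$ for two equal groups, and let $Y''$ be an independent copy of $Y'$. The difference $D=Y'-Y''$ is distributed as $X$.

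Apply the Cauchy–Schwarz inequality to the average over $Y$ in Eq. (20). In the resulting square $Q(Y)$ cancels, and the phase depends on $Y$ only through $\lambda(sD,Y)$. Use the identity

$$\delta_\epsilon(a)\delta_\epsilon(b)=\delta_{\sqrt2\epsilon}(a-b)\,\delta_{\epsilon/\sqrt2}\Big(\frac{a+b}2\Big),$$

and write the last factor as a Fourier integral. The average over $Y$ is then given by Eq. (18), and

$$\begin{aligned}|\langle\delta_\epsilon(L)e^{i\lambda Q}\rangle|^2&\le\Big\langle\delta_{\sqrt2\epsilon}\big((s,D)\big)\int\frac{d\theta}{2\pi}\,e^{-\|\theta s+\lambda sD\|/2}\Big\rangle\\&\le\frac8{\pi g}\Big\langle\delta_{\sqrt2\epsilon}\big((s,D)\big)\exp\Big[-\frac{\lambda\beta}4\sum_l|(D,e_l)|\Big]\Big\rangle .\end{aligned}$$

Now represent each $e^{-|a|}$ as $\langle e^{i\zeta_la}\rangle$, with independent standard Cauchy variables $\zeta_l$, and Fourier transform the remaining Gaussian. Average over $D$ by Eq. (18), and apply Eq. (25) with $\gamma=1$ and $f=(\lambda\beta/4)\sum_l\zeta_le_l$. The result is

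$$\Phi^2\le32\,\big\langle e^{-\lambda\beta^2|\zeta|/8}\big\rangle^N. \tag{26}$$

For $S\ge1$ choose $N=\lfloor S\rfloor$. Equations (8) and (24) give $\lambda\beta^2\ge c$, so the last average is at most $e^{-c}$. This proves Eq. (10). For $S<1$ it follows from $\Phi\le1$.

### C. Slow and fast neighbors

Fix an integer $N\ge1$. Call a neighbor fast if $pk>N$ and slow otherwise. Subscripts $f$ and $s$ will denote the contributions of these independent classes, and $V=V_+$.

Let $n_l$, $l\ge1$, be the coefficients of $n$ in the basis $\sqrt2\cos\pi l\tau$ of the last window, with $\tau$ counted from its edge. The covariance operator of $dn/d\tau$ is at most $2pk$, so $\langle n_l^2\rangle\le2pk/(\pi l)^2$. The quantity

$$T_N=\sum_l\min(1,l^2/N^2)\,n_l^2$$

therefore has mean at most $\min(pk/N,\,p)$. It also vanishes unless a flip occurs. Hence

$$\langle\sqrt{T_N}\rangle\le\min\Big\{\frac{\sqrt2\,pk}{\sqrt N},\ \sqrt{\frac{pk}N},\ \sqrt p\Big\}.$$

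Integrating this bound, we obtain for $D_N=\int d\mu\,\langle\sqrt{T_N}\rangle$

$$D_N\le C\,\frac{\min(K,\sqrt K)}{\sqrt N}\quad\text{(all neighbors)},\qquad D_N\le C\quad\text{(slow neighbors only)}. \tag{27}$$

The second estimate reduces to the convergence of $\int dp\,p^{-1/2}[2+\ln(1/p)]$.

Let $\xi_0,\xi_1,\dots$ be independent standard normal variables, $\xi=\sum_{l\ge1}\xi_l\sqrt2\cos\pi l\tau$, and $\mathbf 1$ the indicator of the last window. For either set of neighbors in Eq. (27), with the norm restricted to that set, Eq. (18) gives

$$\big\langle e^{-\lambda V/2-\bar X^2/2g^2}\big\rangle=\big\langle\exp\big[-\|\sqrt\lambda\,\xi+\xi_0\mathbf 1/g\|\big]\big\rangle_\xi .$$

Given $n(0)$, the two window averages of $n$ are independent with the same mean $n^*$. Hence $\|\mathbf 1\|\le g$.

Restrict the last average to $|\xi_l|\le l/N$ for $1\le l\le N$. This event has probability at least $\prod_l(cl/N)\ge e^{-CN}$. Under the restriction the $\xi_l$ remain independent and symmetric, with variances at most $\min(1,l^2/N^2)$. The triangle and Jensen inequalities give

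$$\big\langle e^{-\lambda V/2-\bar X^2/2g^2}\big\rangle\ge\exp(-CN-\sqrt\lambda\,D_N). \tag{28}$$

Without the restriction and without $\xi_0$, the same argument gives $\langle e^{-\lambda V/2}\rangle\ge e^{-\sqrt\lambda D_1}$. Consequently

$$\langle\min(1,\lambda V)\rangle\le C\sqrt\lambda\,D_1 . \tag{29}$$

For the fast neighbors define

$$V_0=\sum_{\rm fast}v_j^2p_j(1-p_j),\qquad Z=\sum_{\rm fast}\frac{v_j^2}{\sqrt{k_j}}.$$

Poisson averaging shows that $Z$ has a Lévy distribution:

$$\langle e^{-aZ}\rangle=e^{-2b\sqrt{a/\pi}},\qquad{\rm Prob}(Z\le\rho)={\rm erfc}\frac b{\sqrt{\pi\rho}},\qquad b=\int_{\rm fast}\frac{d\mu}{k^{1/4}}\le\frac{32}{N^{1/4}}. \tag{30}$$

We can now prove Eq. (9). For $K\le1$ it follows from Eqs. (22), (27) and (29) applied to all neighbors.

For $K>1$ take $N=1$, and fix all parameters and the slow trajectories. With $\tilde X=\sum_{\rm fast}v_j(n_j-p_j)$,

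$$V-V_0=V_s+2\,\overline{(X_s-\bar X_s)\tilde X}+\big(\overline{\tilde X^2}-V_0\big)-\big(\overline{\tilde X}\big)^2 .$$

The second term has mean square at most $2V_sZ$, and the last has mean absolute value at most $Z/2$. For the third we use the identity

$$(n-p)^2=p(1-p)+(1-2p)(n-p). \tag{31}$$

It makes the third term a sum of uncorrelated terms, with total variance at most

$$\sum_j\frac{v_j^4}{2k_j}+\sum_{i<j}\frac{v_i^2v_j^2}{2(k_i+k_j)}\le Z^2 .$$

The conditional mean of $|V-V_0|$ is thus at most $2(V_s+Z)$. The same estimate holds in the first window, and $V_0$ cancels in $\tilde Q$. By Jensen's inequality and Eqs. (27), (29) and (30), $\langle\min(2,\lambda|\tilde Q|)\rangle\le C\sqrt\lambda$. Equation (22) completes the proof.

### D. Lower bound on the echo

If $\lambda\min(1,K^2)$ is below a small constant, Eq. (11) follows from Eq. (9). Otherwise $\lambda g^2\ge c$, and we set $N=\lceil S\rceil$. There are two cases.

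- If $S=\lambda^{1/2}$, we divide the neighbors as in Appendix C. Here $\lambda\le N^2$.
- If $S<\lambda^{1/2}$, we count all neighbors as slow, so $V_0=Z=0$. Here $\lambda\min(K,K^2)\le N^3$.

In both cases Eq. (27) gives $\sqrt\lambda\,D_N\le CN$ for the slow class. Let $\Omega$ be the indicator of the event $Z\le N^{-3/2}/8$. By Eq. (30), $\langle\Omega\rangle\ge e^{-CN}$.

We continue the oscillating average to a positive one. For ${\rm Re}\,\nu\ge0$ define

$$\Psi(\nu)=\Big\langle\Omega\,\exp\Big[\frac{\nu(V_0-V)}2-\frac{\nu\bar X^2}{2(1+\nu g^2)}\Big]\Big\rangle .$$

Both $\Omega$ and $V_0$ are determined by $\mathcal G$. Apply the Cauchy–Schwarz inequality to Eq. (19) at coupling $\lambda'$, with the test function $\Omega\,e^{i\lambda'V_0/2-y^2/2g^2}$. The Gaussian integral over $y$ gives

$$\Phi(\lambda')\ge\sqrt\pi\,\frac{\lambda'g^2}{1+\lambda'g^2}\,|\Psi(-i\lambda')|^2 . \tag{32}$$

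We need a lower bound on $\Psi$ at one positive point and an upper bound in a half disk.

*Lower bound at $\nu=\lambda$.* Average over the fast trajectories by Jensen's inequality. The mean of $V$ is at most $V_s+V_0$. On $\Omega$, the mean of $\bar X^2$ is at most

$$\bar X_s^2+\sum_{\rm fast}\frac{v_j^2}{2k_j}\le\bar X_s^2+\frac1{16\lambda}.$$

Since $\lambda g^2\ge c$, Eq. (28) gives $\Psi(\lambda)\ge e^{-CN}$.

*Upper bound.* For one neighbor and any real $f$ on the window,

$$\langle e^{(f,n-p)}\rangle\le e^{(f,f)/4k}. \tag{33}$$

To see this, add $f(\tau)(n-p)$ to the generator and use the orthonormal basis $1$, $(n-p)/\sqrt{p(1-p)}$. On the unit vector $(\cos\alpha,\sin\alpha)$ its quadratic form is

$$-k\sin^2\alpha+f\sin\alpha\,\big[2\sqrt{p(1-p)}\cos\alpha+(1-2p)\sin\alpha\big]\le-k\sin^2\alpha+|f\sin\alpha|\le\frac{f^2}{4k}.$$

The Feynman–Kac formula then gives Eq. (33).

Fix the parameters on $\Omega$ and the slow trajectories. Take finitely many fast neighbors, numbered by increasing rate, and put $Y_j=y+X_s+\sum_{i\le j}v_i(n_i-p_i)$. Let $a=2\lambda$ and $a_j=a-2a^2\sum_{i>j}v_i^2/k_i$. Since $k_i>N$, we have $a-a_j\le2a^2Z/\sqrt N\le a/2$.

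By Eq. (31), $Y_j^2$ is linear in $n_j$. Averaging over this one neighbor with Eq. (33) gives

$$\big\langle e^{-a_j\overline{Y_j^2}}\big\rangle_j\le\exp\Big[-a_{j-1}\overline{Y_{j-1}^2}-a_jv_j^2p_j(1-p_j)+\frac{a^2v_j^4}{2k_j}\Big].$$

Iterate this inequality, starting from the fastest neighbor. After multiplication by $e^{aV_0}$, the constants left in the exponent add up to at most

$$\frac{a^2}2\Big[\sum_{i>j}\frac{v_i^2v_j^2}{k_i}+\sum_j\frac{v_j^4}{k_j}\Big]\le\frac{a^2Z^2}2\le\frac N{32}.$$

Now integrate over $y$, using $e^{-aV}=\sqrt{a/\pi}\int dy\,e^{-a\overline{(y+X)^2}}$ and $a_0\ge a/2$. Fatou's lemma restores the remaining fast neighbors, and we obtain

$$\langle\Omega\,e^{2\lambda(V_0-V)}\rangle\le\sqrt2\,e^{N/32}.$$

The second term in the exponent of $\Psi$ has a nonpositive real part. Hence $\Psi$ is analytic in the half disk ${\rm Re}\,\nu>0$, $|\nu|<4\lambda$, is continuous up to the boundary, and satisfies $|\Psi|\le e^{C_1N}$ with a constant $C_1$.

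The function $C_1N-\ln|\Psi|$ is nonnegative and superharmonic. Its value at $\nu=\lambda$ is at most $CN$ and is no smaller than its boundary average with respect to harmonic measure. On the segment $-i[\lambda,2\lambda]$ that measure has density at least $c/\lambda$. Therefore

$$\frac1\lambda\int_\lambda^{2\lambda}\ln\frac1{|\Psi(-i\lambda')|}\,d\lambda'\le CN .$$

Together with Eq. (32), this proves Eq. (11).

### E. Exact solution for slow neighbors

Let $K\to0$ at fixed $r$, and let $g_2$ be the value of $g$ at $r=0$. Trajectories with more than one flip have weight at most $C\int d\mu\,p\min(k,k^2)=o(K)$. The time of a single flip becomes uniformly distributed. Up to a time independent shift, $X/g_2$ therefore converges in distribution to the standard Cauchy process. Also $g/g_2\to1+r$ and $\lambda g_2^2\to2z^3$.

The conditional average (7) converges as well. Use three groups with fractions $(1-\eta)/2$, $(1-\eta)/2$ and $\eta$. Removing the last group from $\lambda\tilde Q$ changes it by three terms, each independent of one of the first two groups. By Eq. (29) they vanish in probability as $\eta\to0$, uniformly in $K\le1$. By Eq. (21) the change of $\Phi$ vanishes uniformly too. After the removal, the last group replaces the delta function by a Cauchy density, leaving the mean of a bounded continuous function of the path.

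For the Cauchy process starting at zero, write

$$\Big\langle\exp\Big[-\frac\nu2\int_0^\tau(y+X)^2d\tau'\Big]\Big\rangle=\int dl\,e^{ily}\,u(l,\tau).$$

The Feynman–Kac equation becomes

$$\partial_\tau u=\frac\nu2\,\partial_l^2u-|l|\,u,\qquad u(l,0)=\delta(l).$$

For real $\nu$ this is the Airy problem known from the absolute area of Brownian paths and from the massless relativistic oscillator [16]. With $\ell=(\nu/2)^{1/3}$, the even eigenfunctions are ${\rm Ai}(|l|/\ell-a_n)$. They have decay rates $\ell a_n$ and squared norms $2\ell a_n{\rm Ai}^2(-a_n)$. Thus

$$u(l,1)=\frac1{2\ell}\sum_ne^{-\ell a_n}\,\frac{{\rm Ai}(|l|/\ell-a_n)}{a_n{\rm Ai}(-a_n)} . \tag{34}$$

The Airy equation gives $|{\rm Ai}(\zeta-a_n)/{\rm Ai}(-a_n)|\le\cosh\big(|\zeta|\sqrt{a_n+|\zeta|}\big)$, and $a_n\asymp n^{2/3}$. The series therefore converges locally uniformly for ${\rm Re}\,\ell>0$. The original average is bounded and analytic for ${\rm Re}\,\nu>0$, and continuous up to the imaginary axis. So Eq. (34) persists at $\nu=-2iz^3$, where $\ell=ze^{-i\pi/6}$.

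Diffusion from the middle of the sequence to the last window multiplies $u$ by $e^{-r|l|/2}$. Parseval's identity in Eq. (19) gives

$$\Phi=2\pi z^3(1+r)\int dl\,e^{-r|l|}\,|u(l,1)|^2,$$

which is Eq. (13).

To obtain Eq. (14) we must control the series at large $y$. Let $U_2$ be $U$ without its first term. It satisfies $\partial_zU_2=-yU_2-i\partial_y^2U_2$. For $y\le5$ and $z\ge1$, both $U_2$ and $\partial_yU_2$ are $O(e^{-\sqrt3a_2z/2})$, where $a_2=3.248$.

Multiply $U_2$ by a smooth cutoff equal to 0 for $y<4$ and to 1 for $y>5$. The product obeys the same equation with a source of that order, and its $L^2$ norm is damped at a rate of at least $4>\sqrt3a_2/2$. Hence the full $L^2$ norm of $U_2$ is $O(e^{-\sqrt3a_2z/2})$. The first term of $U$ dominates, which gives Eq. (14).

### F. Integration over the coupling constants

With $\sigma=x^2$, Eq. (5) reads

$$I\propto G^{-1}\int_0^\infty d\sigma\,\sigma\,e^{-\sigma(5/2+k_{\rm res}t_{13})}\,\Phi .$$

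By Appendix B, $\lambda\min(1,K^2)\asymp\sigma\Lambda$. Equations (8) and (10) then give $\Phi\le C\exp[-c(\sigma\Lambda)^{1/3}]$, which yields the upper bound in Eq. (15).

By Eq. (9), $\Phi\ge1-C\sqrt{\sigma\Lambda}$. Restricting the integral to $\sigma\le c/(1+k_{\rm res}t_{13}+\Lambda)$ gives the lower bound. Integrating the same inequality over all $\sigma$ gives the stated relative error of Eq. (1).

Now include the dipole interaction. For given magnitudes, the elastic and electric parts of $u$ are independent and symmetric. The mean of $|u|$ therefore lies between the larger of their mean absolute values and the sum of the two. It follows that $w\asymp xw_0+w_e$, and that Eq. (17) holds uniformly in the parameters of the probed TLS. The factor $1/xG$ in Eq. (5) becomes $1/(wt_{12}g)$.

For the two pulse echo at long times, $K\propto t_{12}$ and $\lambda\ge cw_e^2t_{12}/\omega_0$. Hence $S\ge c(w_e^2t_{12}/\omega_0)^{1/2}$, and Eq. (10) gives the upper bound on $I_{2p}$.

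For the lower bound, keep only $x^2\le1/(k_{\rm res}t_{12})$, which is allowed because $\Phi\ge0$. Integrate along segments on which $x$ and the dipole moment are scaled by a common factor within a fixed small interval. Along such a segment $\mu$ is constant, and $\lambda$ covers a fixed fraction of an octave. Since $\ln(1/\Phi)\ge0$, Eq. (11) and Jensen's inequality bound the mean of $\Phi$ on each segment below by $e^{-C(1+S)}$. All other factors are powers of $t_{12}$. This proves the first relation in Eq. (16).

For the three pulse echo with fixed small $t_{12}$, Eq. (9) gives $1/2\le\Phi\le1$ in the dominant range $x^2\lesssim1/(k_{\rm res}t_{23})$, and $\Phi\le1$ elsewhere. At long waiting times $g\asymp\ln(k_Tt_{23})$ [5]. The integral of $x^4e^{-x^2k_{\rm res}t_{23}}$ then gives the second relation.
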